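\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{Id}}

\title[Dini derivatives on sets of times]{Dini derivatives of exchangeable increment processes on arbitrary sets of times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G09, 60G17}

\begin{document}

\begin{abstract}
Angtuncio and Uribe Bravo proved that, at any fixed time, an exchangeable increment (EI) process of infinite variation almost surely has upper Dini derivatives $+\infty$ and lower Dini derivatives $-\infty$. We find all Borel sets of times on which this holds simultaneously. They are the sets of zero capacity for a sequence of kernels built from the one-dimensional distributions. We also give necessary and sufficient energy conditions for a set of times to contain a point of increase, a Lipschitz point, or a point of differentiability. In particular, we determine which of these processes never increase and which are nowhere differentiable. No regularity of the jump sizes is assumed. The main tools are a version of Harris' inequality for EI processes and a two-sided estimate, with universal constants, for the time of the minimum.
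\end{abstract}
\maketitle

\section{Statement of the results}

A c\`adl\`ag process $X=(X_t,\,t\in[0,1])$ starting at $0$ has \emph{exchangeable increments} (EI) if, for each $n$, the joint law of its increments over the intervals $[(j-1)/n,j/n]$ is invariant under permutations. L\'evy processes and their bridges are the basic examples. By Kallenberg \cite{Kal}, every EI process is a mixture of \emph{extremal} ones, which have the form
\begin{equation}\label{rep}
X_t=\alpha t+\sigma b_t+\sum_i\beta_i\,(\one_{U_i\le t}-t).
\end{equation}
Here $\alpha$, $\sigma\ge0$ and the square summable sequence $\beta$ are deterministic, $b$ is a Brownian bridge, and the $U_i$ are uniform on $[0,1]$, all independent. Throughout the paper, \emph{$X$ is extremal and of infinite variation}, that is, $\sigma>0$ or $\sum|\beta_i|=\infty$. Mixtures are handled by conditioning.

Write $\overline D^+(t)$ and $\underline D^+(t)$ for the upper and lower limits of $(X_{t+s}-X_t)/s$ as $s\downarrow0$, and $\overline D^-(t)$ and $\underline D^-(t)$ for those as $s\uparrow0$. The main theorem of Angtuncio and Uribe Bravo \cite{AU}, which extends that of Rogozin \cite{Rog} for L\'evy processes, says that for each fixed $t\in(0,1)$, almost surely,
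\begin{equation}\label{dini}
\overline D^+(t)=\overline D^-(t)=+\infty
\qquad\text{and}\qquad
\underline D^+(t)=\underline D^-(t)=-\infty .
\end{equation}
The null set must depend on $t$, because \eqref{dini} fails at local extrema. Our aim is to replace the fixed time by a fixed set of times, as large as possible. From now on, $E$ is a Borel subset of $(0,1)$.

\begin{definition}
A \emph{kernel} is a non-increasing function $K:[0,1]\to[0,\infty]$ with $K(0)=K(0+)$. The \emph{$K$-energy} of a measure $\mu$ on $[0,1]$ is
\[
\En_K(\mu)=\iint K(|s-t|)\,\mu(ds)\mu(dt).
\]
The set $E$ has \emph{positive $K$-capacity} if it carries a probability measure of finite $K$-energy, and \emph{zero $K$-capacity} otherwise.
\end{definition}

For $M\in\R$, put
\[
g_M(t)=\exp\int_t^1\PP(X_s<-Ms)\,\frac{ds}{s}.
\]
Let the kernel $k_M$ be the right derivative of the least concave majorant of $t\mapsto t\,g_M(t)$ on $(0,1]$, extended by continuity to $0$ and $1$. Let $\hat k_M$ be the corresponding kernel for $-X$.

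\begin{theorem}\label{T1}
Almost surely, \eqref{dini} holds simultaneously for all $t\in E$ if and only if $E$ has zero $k_M$-capacity and zero $\hat k_M$-capacity for every $M\in\N$.

More precisely, the condition on the kernels $k_M$ is equivalent to each one of the two assertions about lower derivatives, and the condition on the $\hat k_M$ to each one of the two assertions about upper derivatives.
\end{theorem}

The theorem of \cite{AU}, which we use in the proof, is the case of a singleton. It corresponds to the fact that all the kernels are infinite at $0$. We shall see that the condition of Theorem \ref{T1} is always met by some uncountable compact sets. For $\sigma=0$ and $\beta_i=i^{-1/p}$ with $1<p<2$, it holds when the Hausdorff dimension of $E$ is less than $1-1/p$, and fails when it is greater.

For a L\'evy process, the times at which the running supremum is attained form a regenerative set, so a criterion of this kind can be obtained from the potential theory of subordinators \cite{Haw}. An extremal EI process uses each jump only once and has no such regeneration. Comparisons with L\'evy processes near a fixed time, such as those used in \cite[Ch.~3]{KalB} to obtain growth rates, do not by themselves control uncountably many times.

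We next ask when two of the assertions in \eqref{dini} can fail at the same time of $E$. Call $t$ a \emph{point of increase} of a function $f$ if $f(s)\le f(t)\le f(u)$ for all $s<t<u$ close enough to $t$.

\begin{theorem}\label{T2}
Let $M\in\R$. With positive probability $E$ contains a point of increase of $X+M\,\id$ if and only if $E$ has positive $g_M^2$-capacity.

Consequently, almost surely $\min(\underline D^-(t),\underline D^+(t))=-\infty$ for all $t\in E$ if and only if $E$ has zero $g_M^2$-capacity for every $M\in\N$.
\end{theorem}

Dvoretzky, Erd\H os and Kakutani \cite{DEK} showed that Brownian motion has no points of increase. For L\'evy processes, with no restriction on the time, criteria were found by Bertoin \cite{Ber91} in the spectrally negative case, and by Doney \cite{Don} and Fourati \cite{Fou} in general. Our proof is closest to the argument of Peres \cite{Per} for random walks. That argument rests on Harris' inequality for independent increments, and we shall need a substitute.

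When both assertions on the same side of $t$ fail, the criterion is explicit in the parameters. For $r,M>0$ and $v\in\R$, define
\begin{gather*}
V(r)=\sigma^2+\sum_{|\beta_i|\le r}\beta_i^2,\qquad
\kappa_r(\lambda)=\alpha\lambda+\frac{\sigma^2\lambda^2}2+\sum_i\bigl(e^{\lambda\beta_i}\one_{|\beta_i|\le r}-1-\lambda\beta_i\bigr),\\
I_{v,M}(r)=\sup_{\lambda\in\R}\{v\lambda-M|\lambda|-\kappa_r(\lambda)\},\qquad
\Psi_{v,M}(t)=\int_{t\wedge1}^1\Bigl(I_{v,M}(r)+\frac{V(r)}{r^2}\Bigr)dr,
\end{gather*}
and let $H_{v,M}=\exp(\Psi_{v,M}/M)$. A \emph{Lipschitz point} is a time at which all four Dini derivatives are finite.

\begin{theorem}\label{T3}
\textup{(a)} With positive probability $E$ contains a Lipschitz point of $X$ if and only if $E$ has positive $H_{0,M}$-capacity for some $M>0$. If this condition fails, then almost surely no $t\in E$ has two finite Dini derivatives on the same side.

\textup{(b)} With positive probability $X$ has a finite derivative at some $t\in E$ if and only if, for some $v\in\R$, the set $E$ carries a probability measure whose $H_{v,M}$-energy is finite for every $M>0$. If this condition fails, then almost surely $X$ has no finite one-sided derivative on $E$. If it holds, then $v$ is unique and almost surely every finite one-sided derivative of $X$ equals $v$.
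\end{theorem}

The functional $I+V/r^2$ is a variant of the small deviation rate of Aurzada and Dereich \cite{AD} for L\'evy processes. Lipschitz points are analogues of the slow points of Brownian motion \cite{Kah}. Pointwise H\"older exponents, which Jaffard \cite{Jaf} determined for L\'evy processes, do not decide whether they exist.

Taking $E=(0,1)$ gives the exact range of validity of the non-increase theorem of \cite{DEK} and of the nowhere differentiability theorem of Paley, Wiener and Zygmund \cite{PWZ}. Put
\[
\Lambda(v,M)=\limsup_{t\downarrow0}\frac{\Psi_{v,M}(t)}{\log(1/t)} .
\]

\begin{corollary}\label{C}
Each of the following kinds of point exists almost surely if the stated condition holds, and almost surely does not exist otherwise:
\begin{itemize}
\item[(a)] points of increase, if $\int_0^1g_0(t)^2\,dt<\infty$;
\item[(b)] Lipschitz points, if $\Lambda(0,M)<\infty$ for some $M>0$;
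\item[(c)] points with a finite derivative, if there is $v$ such that $\Lambda(v,M)=0$ for all $M>0$.
\end{itemize}
\end{corollary}

\begin{remark}
Applied to $X$ and $-X$, Theorems \ref{T1}--\ref{T3} decide which assertions of \eqref{dini} can fail together on $E$, with one exception. The exception is the pair formed by a lower derivative on one side and an upper derivative on the other. Such pairs fail at local extrema, but we have no criterion for them on a general set $E$.
\end{remark}

The proof of Theorems \ref{T1} and \ref{T2} has three steps.
\begin{description}
\item[Step 1] We estimate the probability that the minimum on $[0,t]$ is reached before time $h$. The estimate is sharp up to universal constants after integration in $t$.
\item[Step 2] We apply it to the process after a stopping time. This process has new parameters, but a concentration bound controls the change in $g_M$.
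\item[Step 3] We show that integrated bounds on monotone kernels suffice to compare energies, even when the kernel varies with the starting point. The second moment and first hitting arguments then give the criteria.
\end{description}
Section \ref{S2} contains the correlation inequalities which replace independence. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}. Section \ref{S5} contains the proof of Corollary \ref{C} and examples.

\section{Correlation inequalities for EI processes}\label{S2}

We write $X(J)$ for the increment over an interval $J$, and $X^u_s=X_{u+s}-X_u$. For a finite union of intervals $J$, let $\F_J$ be generated by the variables $U_i\one_{U_i\in J}$ and the increments of $b$ inside $J$. For an interval $J$, let $\G_J\subset\F_J$ be generated by $b(J)$ and the indicators $\one_{U_i\in J}$. Let $(\F_t)$ be the usual augmentation of $(\F_{[0,t]})$. All $\sigma$-fields are completed, so the hitting events below are measurable.

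We use three standard consequences of \eqref{rep}.
\begin{itemize}
\item[(P1)] The joint law of the increments over non-overlapping intervals depends only on their lengths. The reversed process $(X_1-X_{(1-t)-})$ has the law of $X$.
\item[(P2)] Let $J,J'$ be non-overlapping intervals. Given $\G_J\vee\G_{J'}$, the increments inside $J$ and $J'$ form independent extremal EI processes of infinite variation. Their parameters are determined by $\G_J$ and $\G_{J'}$ respectively.
\item[(P3)] Let $T$ be a stopping time. Given $\F_T$, on $\{T<1\}$, the remaining $U_i$ are independent and uniform on $(T,1)$, and $b$ continues as an independent bridge. Thus $X^T$ is conditionally an extremal EI process of infinite variation on $[0,1-T]$.
\end{itemize}
In this section and in Subsection \ref{S31}, $c$ and $C$ denote universal positive constants. Afterwards they may depend on the fixed data.

\begin{lemma}\label{maxcor}
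Let $J,J'$ be non-overlapping finite unions of intervals. For $F\in L^2(\F_J)$ and $G\in L^2(\F_{J'})$,
\[
\operatorname{Cov}(F,G)^2\le\frac{|J|\,|J'|}{(1-|J|)(1-|J'|)}\operatorname{Var}F\operatorname{Var}G .
\]
\end{lemma}

\begin{proof}
If $\phi$ vanishes off $J$ and $\psi$ vanishes off $J'$, then $\operatorname{Cov}(\phi(U_i),\psi(U_i))=-\int\phi\int\psi$. By Cauchy--Schwarz, $(\int\phi)^2\le\frac{|J|}{1-|J|}\operatorname{Var}\phi(U_i)$, and likewise for $\psi$. Since constants can be subtracted, this proves the bound for functions of one $U_i$.

The variables $\int\phi\,db$ have the same covariances as the $\phi(U_i)$. The maximal correlation of two jointly Gaussian families equals the supremum over linear functionals \cite{KR}, so the bound holds for functions of $b$. Finally, the maximal correlation between $(\xi_i)_i$ and $(\zeta_i)_i$, for independent pairs $(\xi_i,\zeta_i)$, is the supremum of the individual maximal correlations \cite{Wit}.
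\end{proof}

Consider the bounded smooth functions of finitely many increments inside $J$ which have bounded derivatives and are non-decreasing in each increment. The \emph{increasing functionals} on $J$ are the closure of this class under bounded pointwise limits. Products of non-negative increasing functionals are increasing. Part (a) below is negative association in the sense of \cite{JP}. Part (b) is our substitute for Harris' inequality.

\begin{lemma}\label{harris}
\textup{(a)} If $F$ and $G$ are increasing functionals on non-overlapping sets, then $\EE[F(X)G(X)]\le\EE F(X)\,\EE G(X)$.

\textup{(b)} If $F$ and $G$ are increasing functionals on $[0,t]$, with $t\le1/2$, then
\[
\EE[F(X)G(X)]\ge\EE[F(X)G(X^t)].
\]
\end{lemma}

\begin{proof}
By approximation, assume that $F$ and $G$ belong to the smooth class and that there are finitely many jumps. In (a), write the right side as $\EE[F(X)G(X')]$ with $X'$ an independent copy of $X$. On each side of either inequality, the pair of arguments of $F$ and $G$ is the same constant plus a sum of independent pairs, one for each jump and one for $b$. We pass from the left side to the right side by replacing these pairs one at a time, keeping the others fixed.

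For the $i$th jump, let $\phi(u)$ and $\psi(u)$ be the changes in $F$ and $G$ caused by inserting a jump $\beta_i$ at time $u$. Both have the sign of $\beta_i$. In (a), the replacement increases the expectation by $\int\phi\int\psi\ge0$. In (b), it decreases the expectation by $\int\phi\psi\ge0$.

For the Gaussian pair, the two marginal laws do not change. Take an increment over $J$ used by $F$ and one over $J'$ used by $G$. In (a), their covariance increases from $-\sigma^2|J||J'|$ to $0$. In (b), it decreases from $\sigma^2(|J\cap J'|-|J||J'|)$ to $-\sigma^2|J||J'|$. The mixed derivatives $\partial_jF\,\partial_lG$ are non-negative, so the Gaussian interpolation formula gives the required inequality in each case.
\end{proof}

Let $\pi(\ell)=\PP(X_\ell<0)$. For an interval $J$ and $\ell\le|J|$, consider the first $\lfloor|J|/\ell\rfloor$ consecutive subintervals of $J$ of length $\ell$. Let $\hat\pi_J(\ell)$ be the proportion of them on which the increment of $X$ is negative, and put
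\[
Z^J=\int_0^{|J|}|\hat\pi_J(\ell)-\pi(\ell)|\,\frac{d\ell}\ell .
\]

\begin{lemma}\label{conc}
We have $\EE\exp(2Z^J)\le C$. Suppose that the increments inside $J$ are exchangeable given a $\sigma$-field $\mathcal H$, and let $\pi_{\mathcal H}(\ell)$ be the conditional probability that one of length $\ell$ is negative. Then
\[
\int_0^{|J|}|\pi_{\mathcal H}(\ell)-\pi(\ell)|\,\frac{d\ell}\ell\le\EE[Z^J\mid\mathcal H].
\]
\end{lemma}

\begin{proof}
Lemma \ref{harris}(a) also applies to two decreasing functionals. Hence the moment generating function of $\hat\pi_J(\ell)$ is at most what it would be for independent increments. Hoeffding's bound gives $\|\hat\pi_J(\ell)-\pi(\ell)\|_p\le C\sqrt{p\ell/|J|}$ for $p\ge1$. By Minkowski's inequality, $\|Z^J\|_p\le C\sqrt p$, which proves the first assertion. The second follows from $\pi_{\mathcal H}(\ell)=\EE[\hat\pi_J(\ell)\mid\mathcal H]$.
\end{proof}

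\section{Dini derivatives on a set of times}\label{S3}

Adding $M\,\id$ to $X$ only changes $\alpha$, so we work with $g=g_0$ and $k=k_0$. Note that $g\ge1$ is non-increasing and $t\,g(t)$ is non-decreasing.

\subsection{The time of the minimum}\label{S31}

Fix $h\in(0,1)$ and define the events
\[
A[s,t]=\Bigl\{\inf_{[s,(s+h)\wedge t]}X=\inf_{[s,t]}X\Bigr\},\qquad
A^*[s,t]=\Bigl\{\sup_{[(t-h)\vee s,t]}X=\sup_{[s,t]}X\Bigr\}.
\]
Their indicators are increasing functionals on $[s,t]$. Indeed, for $t>s+h$, the first event says that $\inf_{u\in[s+h,t]}\sup_{u'\in[s,s+h]}(X_u-X_{u'})\ge0$, and this quantity can be approximated on finite grids. The second event is symmetric. Put
\[
a(t)=\PP(A[0,t]),\qquad
w(t)=\PP(A^*[0,t]\cap A[t,2t]),\qquad
q(t)=\frac{g(t\vee h)}{g(h)},
\]
with $w(t)=0$ for $t>1/2$. These three functions are kernels. By time reversal, $a(t)=\PP(A^*[0,t])$.

We quote two facts about an EI process of infinite variation on $[0,s]$. Its minimum is reached at a unique time \cite{Kni}. Also, let $(J_i)$ be the intervals of an independent uniform stick-breaking of $[0,s]$. Then the lengths and increments of the faces of the convex minorant, in size-biased order, have the law of $(|J_i|,X(J_i))_i$ \cite{AU}. Consequently,
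\begin{equation}\label{argmin}
a(s)=\PP\Bigl(\sum_i|J_i|\one_{X(J_i)<0}\le h\Bigr).
\end{equation}

\begin{proposition}\label{ladder}
For all $t\in(0,1]$,
\begin{align}
c\,t\,q(t)&\le\int_0^ta\le C\,t\,q(t),& a(t)&\le Cq(t),\label{esta}\\
c\int_0^tq^2&\le\int_0^tw,& w(t)&\le Cq(t)^2.\label{estw}
\end{align}
\end{proposition}

\begin{proof}
Since $q$ is non-increasing, it is enough to prove the two lower bounds for $t$ below a universal constant. In \eqref{esta} we may assume $t>h$.

Let $\Xi$ be a Poisson process of sticks, independent of $X$, whose lengths have intensity $e^{-3\ell/t}d\ell/\ell$. Their total length $S$ is exponential with mean $t/3$. Given $S=s$, the sticks in size-biased order form a uniform stick-breaking of $[0,s]$; see \cite{Pit}. On $\{S\le t\}$, lay them end to end, and call a stick negative if the increment of $X$ over it is negative. By \eqref{argmin},
\[
p:=\frac3t\int_0^te^{-3s/t}a(s)\,ds
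=\PP(S\le t\text{ and the negative sticks have total length at most }h).
\]
On this event no stick longer than $h$ is negative. Lemma \ref{harris}(a) therefore gives
\[
p\le\EE\prod_{\ell\in\Xi\cap(h,t]}(1-\pi(\ell))
=\exp\Bigl(-\int_h^t\pi(\ell)e^{-3\ell/t}\frac{d\ell}\ell\Bigr)\le e^3q(t).
\]
As $a$ is non-increasing, both upper bounds in \eqref{esta} follow.

For the lower bound, let $t\le1/8$ and place the sticks differently. Choose disjoint intervals $W_j\subset[0,1]$, $j\ge0$, of lengths $2^{-j/2}/4$. Give each stick with length in $(2^{-j-1}t,2^{-j}t]$ an independent left endpoint, uniform in the left half of $W_j$. Let $B$ be the event that $S\le t$, that the sticks of length at most $h$ have total length at most $h$, and that no two placed sticks overlap.

With probability at least $1/2$ there is no stick with length in $(h/2,h]$. Independently, by Markov's inequality, the shorter sticks have total length at most $h$ with probability at least $1/2$. The expected number of overlapping pairs in $W_j$ is at most $Ct2^{-j/2}$. Thus $\PP(B)\ge1/4-e^{-3}-Ct\ge1/10$ for small $t$.

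Let $B'$ be the event that no placed stick longer than $h$ is negative. Given $X$, the number of such negative sticks is Poisson, and the expectation of its parameter is at most $\int_h^t\pi(\ell)\,d\ell/\ell$. Jensen's inequality gives $\PP(B')\ge q(t)$. Given $X$ and $B'$, the sticks form a Poisson process of smaller intensity. Deleting sticks preserves $B$, so $\PP(B\cap B')\ge\PP(B)\PP(B')$. By (P1), the increments over non-overlapping sticks have the same law as when the sticks are laid end to end. Hence $p\ge\PP(B\cap B')\ge q(t)/10$, and \eqref{esta} is proved.

Lemma \ref{harris}(a) gives $w\le a^2\le Cq^2$. For the remaining bound, apply \eqref{esta} to the conditional law of $X$ on $J=[0,t]$ given $\G_J$, after rescaling time. By Lemma \ref{conc},
\[
\PP(A[0,t]\mid\G_J)\le Cq(t)\exp\bigl(\EE[Z^J\mid\G_J]\bigr),
\]
and the right side has $L^2$ norm at most $Cq(t)$. The same holds for $A^*$ and for translated intervals. By (P2) and Lemma \ref{maxcor}, for $t\le1/2$,
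\[
w(t)=\EE\bigl[\PP(A^*[0,t]\mid\G_{[0,t]})\,\PP(A[t,2t]\mid\G_{[t,2t]})\bigr]\ge a(t)^2-Ct\,q(t)^2 .
\]
Since $q(s)\le Cs^{-1}\int_0^sa$, Hardy's inequality gives $\int_0^tq^2\le C\int_0^ta^2$. Therefore $\int_0^tw\ge(c-Ct)\int_0^tq^2$, which suffices.
\end{proof}

By \eqref{dini} and (P1), $\PP(\inf_{[0,s]}X=0)=0$ for $s>0$, so $a(s)\to0$ as $h\downarrow0$. Then \eqref{esta} shows that $g(0+)=\infty$. The same fact for $-X$ implies $t\,g(t)\to0$ as $t\downarrow0$.

If $f\ge0$ is non-decreasing and $f(x)/x$ is non-increasing, then $f(y)\le f(x)(1+y/x)$ for all $x,y>0$. So the least concave majorant of $f$ lies between $f$ and $2f$. In particular,
\begin{equation}\label{kg}
t\,g(t)\le\int_0^tk\le2t\,g(t),\qquad k(0)=\infty .
\end{equation}

Now let $Z_s=\EE[Z^{[1/2,1]}\mid\F_s]$. This c\`adl\`ag martingale has an almost surely finite supremum. For a stopping time $T$, let $a_T,w_T,q_T$ be the kernels associated with the conditional law of $X^T$, extended by zero. Fix $z>0$. On $\{T\le1/2,\ Z_T\le z\}$, Lemma \ref{conc} gives $e^{-z}q\le q_T\le e^zq$ on $[0,1/2]$. By (P3) and Proposition \ref{ladder}, on this event,
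\begin{equation}\label{cond}
\int_0^ta_T\ge ce^{-z}t\,q(t),\qquad
\int_0^tw_T\ge ce^{-2z}\int_0^tq^2,\qquad
a_T(t)\le Ce^zq(t).
\end{equation}
These bounds hold first for $t\le1/2$, and then for $t\le1$ after a change of constants.

\subsection{Two lemmas on energies}

\begin{lemma}\label{energy}
Let $K$ be a kernel and $m$ a finite measure on some space. Suppose that each point $\omega$ is measurably assigned a time $s_\omega\in[0,1]$ and a kernel $K_\omega$ with $\int_0^xK_\omega\ge\int_0^xK$ for all $x\le1$. If $\mu$ is the image of $m$ under $\omega\mapsto s_\omega$, then
\[
\En_K(\mu)\le96\int m(d\omega)\int_{[s_\omega,1]}K_\omega(t-s_\omega)\,\mu(dt).
\]
In particular, if $\int_0^xK\le\int_0^xK'$ for all $x$, then $\En_K\le96\,\En_{K'}$.
\end{lemma}

\begin{proof}
Put $f_s(0)=0$ and $f_s(x)=x\inf_{0<y\le x}\mu[s,s+y)/y$ for $x>0$. Then $f_s(x)\le\mu[s,s+x)$, the function $f_s$ is non-decreasing, and $f_s(x)/x$ is non-increasing. So there is a non-decreasing concave $\psi_s$ with $f_s/2\le\psi_s\le f_s$.

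Let $x(y)$ and $x_\omega(y)$ be the lengths of the intervals $\{K>y\}$ and $\{K_\omega>y\}$. The hypothesis says that $\int_0^\infty\psi(x_\omega(y))\,dy\ge\int_0^\infty\psi(x(y))\,dy$ for all functions $\psi=\min(\,\cdot\,,r)$, $r>0$. The function $\psi_s$ is an increasing limit of mixtures of these. Hence, with $s=s_\omega$,
\begin{equation}\label{pot}
\int_{[s,1]}K_\omega(t-s)\,\mu(dt)\ge\int_0^\infty\psi_s(x_\omega(y))\,dy\ge\frac12\int_0^\infty f_s(x(y))\,dy .
\end{equation}

Let $J$ be an interval of length $x>0$. The set of $s\in J$ with $f_s(x)<\mu(J)/8$ is covered by intervals $[s,s+y)$, with $s\in J$ and $y\le x$, whose mass is less than $y\mu(J)/(8x)$. Countably many of them have the same union, and any finite family of intervals has a subfamily with the same union and multiplicity at most two. All these intervals lie in an interval of length $2x$, so the set has mass at most $\mu(J)/2$. Thus $\int_Jf_s(x)\,\mu(ds)\ge\mu(J)^2/16$. Summing over a partition into half-open intervals of length $x$ gives
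\[
\int f_s(x)\,\mu(ds)\ge\frac1{16}\sum_J\mu(J)^2\ge\frac1{48}\,(\mu\otimes\mu)\{|s-t|\le x\}.
\]
Integrate \eqref{pot} against $m$ and use this bound with $x=x(y)$. Levels with $x(y)=0$ contribute nothing to the energy, because $K(0)=K(0+)$.
\end{proof}

A partition and Cauchy--Schwarz also give $(\mu\otimes\mu)\{|s-t|<x\}\ge x/2$ for a probability measure $\mu$ and $x\le1$. Hence
\begin{equation}\label{integrable}
x\,K(x)\le\int_0^1K\le2\,\En_K(\mu).
\end{equation}

If $\mu$ has no atoms and $\En_K(\mu)<\infty$, there is a continuous kernel $\varphi\ge1$ with
\begin{equation}\label{phi}
\varphi(0)=\infty,\qquad\En_{\varphi(1+K)}(\mu)<\infty .
\end{equation}
We use $\varphi$ in the classical second moment method (see \cite{Kah}), so that countably many times can be discarded afterwards. We write $|\mu|$ for the total mass of $\mu$.

\begin{lemma}\label{second}
Let $\mu$ be a probability measure on a compact set $E$, and $\varphi\ge1$ a continuous kernel with $\varphi(0)=\infty$. Let $E_n\subset E$ be jointly measurable random sets and $\mu_n=\one_{E_n}\mu/z_n$, with constants $z_n>0$. Suppose that $\inf_n\EE|\mu_n|>0$ and $\sup_n\EE\,\En_\varphi(\mu_n)<\infty$. Then, with positive probability, uncountably many $t\in E$ are limits of points $t_j\in E_{n_j}$ with $n_j\to\infty$.
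\end{lemma}

\begin{proof}
By the Paley--Zygmund and Markov inequalities, the events $\{|\mu_n|\ge c,\ \En_\varphi(\mu_n)\le C\}$ have probabilities bounded away from zero for suitable $c,C$. With positive probability infinitely many occur. A weak limit point of the corresponding measures is non-zero and has finite $\varphi$-energy, so its support is uncountable. Each point of the support is a limit of the required kind.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Let $L$ be the set of $t\in(0,1)$ such that $X\le X_t$ on a left neighbourhood of $t$. Let $R$ be the set of $t\in(0,1)$ such that $X\ge X_t$ on a right neighbourhood. The points of increase form $L\cap R$. The sets $\{\underline D^->-\infty\}$ and $\{\underline D^+>-\infty\}$ are the increasing unions, over $M\in\N$, of the sets $L$ and $R$ for $X+M\,\id$. Both theorems therefore follow from the next result, applied to $\pm X+M\,\id$.

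\begin{proposition}\label{hit}
Each of $L$ and $R$ meets $E$ with positive probability if and only if $E$ has positive $k$-capacity. The set $L\cap R$ does so if and only if $E$ has positive $g^2$-capacity. In each case, positive capacity implies that the intersection is uncountable with positive probability.
\end{proposition}

\begin{proof}[Proof of sufficiency]
We may assume that $E$ is compact. Suppose first that it carries a probability measure $\mu$ of finite $k$-energy. By \eqref{kg}, $\mu$ has no atoms. Choose $\varphi$ as in \eqref{phi} with $K=k$. By \eqref{esta},
\[
a(\eta)\ge\int_\eta^1a\ge\frac{c-C\eta\,g(\eta)}{g(h)} .
\]
So we can fix $\eta$ with $E\subset[\eta,1-\eta]$ and $a(\eta)\ge c/g(h)$ for all $h$.

Let $E_h$ be the set of $t\in E$ for which $A[t,t+\eta]$ occurs, and $\mu_h=\one_{E_h}\mu/a(\eta)$. Then $\EE|\mu_h|=1$. By Lemma \ref{harris}(a), two points at distance $x$ both belong to $E_h$ with probability at most $a(\eta)a(x\wedge\eta)$. Hence
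\[
\EE\,\En_\varphi(\mu_h)\le\En_\varphi(\mu)+Cg(h)\,\En_{\varphi a}(\mu).
\]
By \eqref{esta} and \eqref{kg}, $g(h)\int_0^xa\le C\int_0^xk$ for all $x$. As $\varphi$ is non-increasing, also $g(h)\int_0^x\varphi a\le C\int_0^x\varphi k$. Lemma \ref{energy} now shows that $\EE\,\En_\varphi(\mu_h)$ is bounded in $h$.

Apply Lemma \ref{second} with $h=1/n$. Let $t=\lim t_j$ be one of the resulting points at which $X$ is continuous. For $u\in(t,t+\eta)$ and large $j$, we have $X_u\ge\inf_{[t_j,t_j+1/n_j]}X$, and the right side tends to $X_t$. So $t\in R$. The argument for $L$ is the same, with $A^*$ in place of $A$.

Suppose next that $\mu$ has finite $g^2$-energy, and choose $\varphi$ for $K=g^2$. By \eqref{integrable}, $g^2$ is integrable. By \eqref{estw},
\[
w(\eta)\ge\int_\eta^1w\ge\frac{c-C\int_0^\eta g^2}{g(h)^2},
\]
so again we can fix a small $\eta$ with $w(\eta)\ge c/g(h)^2$. Let $E_h$ be the set of $t\in E$ for which $A^*[t-\eta,t]\cap A[t,t+\eta]$ occurs, an event of probability $w(\eta)$. For two points at distance $x$, cut the interval between them at its midpoint. Lemma \ref{harris}(a) bounds the probability that both belong to $E_h$ by
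\[
a(\eta)^2\,a\bigl(\tfrac x2\wedge\eta\bigr)^2\le\frac{Cg(x)^2}{g(h)^4}\le Cg(x)^2\,w(\eta)^2 .
\]
Lemma \ref{second} applies, and the limit points at which $X$ is continuous belong to $L\cap R$.
\end{proof}

\begin{proof}[Proof of necessity]
We use the law of the first hitting time as test measure, as in \cite{BPP}. For $L\cap R$ we combine this with a decomposition modelled on \cite{Per}.

The case of $R$ reduces to that of $L$. Indeed, a set of positive Lebesgue measure has positive $k$-capacity, since $k$ is integrable. A null set almost surely contains no jump time, and time reversal exchanges $L$ and $R$ outside the jump times.

Let $\mathcal R=\{t:X_t=\sup_{[0,t]}X\}$, a set closed under decreasing limits. Suppose that $L$ meets $E$ with positive probability. Taking a countable union over rational starting times and radii, and translating, we may assume that $E\subset[\eta,2\eta]$ for some $\eta\le1/8$ and that $\mathcal R$ meets $E$ with positive probability. In the case of $L\cap R$, we may likewise assume that the event
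\[
\Omega_0=\{\text{there is }t\in\mathcal R\cap E\text{ with }X\ge X_t\text{ on }[t,3\eta]\}
\]
has positive probability. By selecting such a time measurably and using the inner regularity of its law, we may also take $E$ compact.

\emph{The set $L$.} Let $T=\inf(\mathcal R\cap E)$, a stopping time which belongs to $\mathcal R\cap E$ when finite. Choose $z$ so that $\Gamma=\{T<\infty,\ Z_T\le z\}$ has positive probability, and put $\mu(dt)=\PP(T\in dt,\Gamma)$. For $t\in E$, on $\{T\le t\}$, the event $A^*[T,t]$ implies $A^*[0,t]$. Thus
\[
\EE\bigl[\one_\Gamma\one_{T\le t}\,a_T(t-T)\bigr]\le a(t)\le C/g(h).
\]
On $\Gamma$, by \eqref{kg} and \eqref{cond},
\[
\int_0^x\bigl(k\wedge g(h)\bigr)\le2x\,g(x\vee h)\le Cg(h)\int_0^xa_T .
\]
Integrating the first display against $\mu(dt)$ and applying Lemma \ref{energy} gives $\En_{k\wedge g(h)}(\mu)\le C$, with $C$ independent of $h$. Letting $h\downarrow0$ yields $\En_k(\mu)<\infty$.

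\emph{The set $L\cap R$.} Choose $z$ so that $\Omega_1=\Omega_0\cap\{\sup_sZ_s\le z\}$ has positive probability. For $h<\eta$, define stopping times by $T_0=\inf(\mathcal R\cap E)$ and
\[
T_j'=\inf\Bigl\{u>T_j+h:X_u<\inf_{[T_j,T_j+h]}X\Bigr\},\qquad
T_{j+1}=\inf\bigl(\mathcal R\cap E\cap[T_j',1]\bigr),
\]
with $\inf\emptyset=\infty$. At most $1+\eta/h$ of the $T_j$ are finite. Let $\Gamma_j=\{T_j<\infty,\ Z_{T_j}\le z\}$ and
\[
\mu_h(dt)=\frac1{g(h)}\sum_j\PP(T_j\in dt,\Gamma_j).
\]

We first bound the mass of $\mu_h$ from below. On $\Omega_1$, take $t$ as in $\Omega_0$ and the last $j$ with $T_j\le t$. Then $T_j'>t$, since otherwise $T_{j+1}\le t$. Also $X\ge X_t\ge X_{T_j}$ on $[t,3\eta]$. Hence $A[T_j,T_j+\eta]$ occurs. By \eqref{cond},
\[
\PP(\Omega_1)\le\sum_j\EE[\one_{\Gamma_j}a_{T_j}(\eta)]\le C|\mu_h| .
\]

We next bound its energy. Fix $t\in E$. If $T_j\le t$ and $A[T_j,t]\cap A^*[T_j,t]$ occurs, then $A^*[0,t]$ occurs and $t\in[T_j,T_j']$. The latter can hold for at most two values of $j$. Lemma \ref{harris}(b), applied conditionally on $\F_{T_j}$, therefore gives
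\[
\sum_j\EE\bigl[\one_{\Gamma_j}\one_{T_j\le t}\,w_{T_j}(t-T_j)\bigr]\le2a(t)\le C/g(h).
\]
Integrate against $\mu_h(dt)$. Apply Lemma \ref{energy} on the disjoint union of the $\Gamma_j$, with the measure $\PP/g(h)$ and the bound \eqref{cond} on $w_{T_j}$. We obtain $g(h)\,\En_{q^2}(\mu_h)\le C|\mu_h|/g(h)$.

It follows that the probability measures $\mu_h/|\mu_h|$ have bounded energies for the kernels $g(\cdot\vee h)^2$. These kernels are continuous and increase to $g^2$ as $h\downarrow0$. So any weak limit point is a probability measure on $E$ of finite $g^2$-energy.
\end{proof}

\section{Lipschitz points and points of differentiability}\label{S4}

Put $N(r)=\#\{i:|\beta_i|>r\}$ and $d(r)=\alpha-\sum_{|\beta_i|>r}\beta_i$. Then $\kappa_r(0)=-N(r)$ and
\[
\kappa_r'(\lambda)=d(r)+\sigma^2\lambda+\sum_{|\beta_i|\le r}\beta_i(e^{\lambda\beta_i}-1).
\]
Because the variation is infinite, $\kappa_r'$ is an increasing bijection of $\R$. So $I_{v,M}(r)$ is finite. It is non-increasing in $r$ and in $M$. The choices $\lambda=0$ and $\lambda=\pm1/r$ give
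\begin{equation}\label{Ilow}
I_{v,M}(r)\ge N(r),\qquad
I_{v,M}(r)+\frac{V(r)}{r^2}\ge\frac{|v-d(r)|-M}r .
\end{equation}
Since $\sigma>0$ or $\int_0^1N=\infty$, we have $H_{v,M}(0)=\infty$. In the proofs of the next three lemmas we replace $X$ by $X-v\,\id$ and assume $v=0$.

\begin{lemma}\label{upper}
Fix $v\in\R$ and $M,\eta>0$. Let $B(J)$ be the event that the interval $J$ contains some $t\le1-\eta$ with $|X_{t+s}-X_t-vs|\le Ms$ for all $s\in[0,\eta]$. Then
\[
\PP(B(J))\le C\exp\bigl(-c_0\Psi_{v,6M}(|J|)/M\bigr),
\]
where $c_0>0$ is universal and $C$ does not depend on $J$.
\end{lemma}

\begin{proof}
Fix $m$ with $3\cdot2^{-m}\le\eta$ and $12M2^{-m}\le1$. Let $J=(u-2^{-n},u]$ with $n\ge m$. Put $J_j=(u+2^{-j},u+2^{1-j}]$ and $r_j=6M2^{-j}$ for $m\le j\le n$. On $B(J)$, the oscillation of $X$ on the closure of $J_j$ is at most $r_j$.

Factorize over the $U_i$, and use $1+x\le e^x$ and $\operatorname{Var}\sum\lambda_jb(J_j)\le\sum\lambda_j^2|J_j|$. For any real $\lambda_j$ this gives
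\[
\EE\Bigl[e^{\sum_j\lambda_jX(J_j)};\ \text{no jump in }J_j\text{ exceeds }r_j\text{ in modulus, for all }j\Bigr]
\le\exp\sum_j2^{-j}\kappa_{r_j}(\lambda_j).
\]
On $B(J)$ we have $\lambda_jX(J_j)\ge-6M2^{-j}|\lambda_j|$. Optimizing, and writing $I=I_{0,6M}$, we get
\begin{equation}\label{chernoff}
\PP(B(J))\le\exp\Bigl(-\sum_j2^{-j}I(r_j)\Bigr)\le C\exp\Bigl(-\frac1{6M}\int_{r_n}^1I\Bigr).
\end{equation}

Next put $r=2r_n$ and $l=\lfloor2^{-n}V(r)/(C_1r^2)\rfloor$. If $l\ge1$, cut $J_n$ into $l$ equal pieces. In the increment $\xi$ over one piece, the Brownian term and the jumps of modulus at most $r$ have total variance at least $C_1r^2/2$, and they are independent of the other jumps. For a large universal $C_1$, the Berry--Esseen theorem gives $\PP(|\xi|\le r)\le1/3$. So one of $\PP(\xi\le r)$ and $\PP(\xi\ge-r)$ is at most $2/3$. By Lemma \ref{harris}(a),
\begin{equation}\label{varbound}
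\PP(B(J))\le(2/3)^l\le\tfrac32\exp\bigl(-c_1V(r)/(Mr)\bigr),
\end{equation}
with $c_1$ universal. By Fubini's theorem, $\int_r^1V(x)x^{-2}dx\le V(r)/r+rN(r)+\int_r^1N$. Together with \eqref{Ilow}, this yields
\[
\Psi_{0,6M}(r)\le\frac{V(r)}r+2\int_{r/2}^1I .
\]
The geometric mean of \eqref{chernoff} and \eqref{varbound} now proves the bound with $\Psi_{0,6M}(12M|J|)$ in the exponent. Finally, an arbitrary $J$ is covered by boundedly many dyadic intervals of length at most $2^{-m}\wedge(|J|/(12M))$.
\end{proof}

For the converse, define
\[
p_j(M)=\PP\Bigl(\sup_{s\le2^{-j}}|X_s-vs|\le14M2^{-j}\Bigr).
\]

\begin{lemma}\label{lower}
If $\Lambda(v,M)\le M/300$, there is $m$ such that, for all $n\ge m$,
\[
\prod_{j=m}^np_j(M)\ge\frac12\exp\Bigl(-\frac{20}M\Psi_{v,M}(M2^{-n-1})\Bigr).
\]
\end{lemma}

\begin{proof}
The hypothesis and \eqref{Ilow} imply that $\sigma=0$ and
\begin{equation}\label{NV}
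rN(r)+V(r)/r=O(\log(1/r))\qquad(r\downarrow0).
\end{equation}
Let $Y$ be the L\'evy process with $\EE Y_1=\alpha$, no Gaussian part and L\'evy measure $\sum_{\beta_i\ne0}\delta_{\beta_i}$. Put $t=2^{-j}$, $r=Mt$, $I=I_{0,M}$ and $e_j=t\,(I(r)+V(r)/r^2)$. We first show that
\begin{equation}\label{levyball}
\PP\Bigl(\sup_{s\le t}|Y_s|\le12r\Bigr)\ge\exp(-10e_j).
\end{equation}
As in \cite{AD}, we remove the large jumps and correct the drift by an Esscher transform.

If $|d(r)|\le2M$, take $\lambda=0$. Otherwise choose $\lambda$ with $\kappa_r'(\lambda)=2M\operatorname{sgn}d(r)$; its sign is opposite to that of $d(r)$. In both cases $y=\kappa_r'(\lambda)$ satisfies $|y|\le2M$ and $\lambda y=-2M|\lambda|$. Hence
\[
\Theta:=\lambda y-\kappa_r(\lambda)=N(r)+\sum_{|\beta_i|\le r}\bigl(\lambda\beta_ie^{\lambda\beta_i}-e^{\lambda\beta_i}+1\bigr)
\]
satisfies $0\le\Theta\le I(r)-M|\lambda|$. Let $\mathbb Q$ have density $e^{\lambda Y_t-t\kappa_r(\lambda)}$ on the event that no jump in $[0,t]$ exceeds $r$ in modulus, and density zero elsewhere. Under $\mathbb Q$, the process $\tilde Y_s=Y_s-ys$, $s\le t$, is a centred L\'evy process with jumps bounded by $r$. Since $e^x\le(xe^x-e^x+1)+2$, its variance per unit time is
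\[
V'=\sum_{|\beta_i|\le r}\beta_i^2e^{\lambda\beta_i}\le r^2\Theta+2V(r).
\]

Let $\mathcal A$ be its generator and $f(x)=(1-x^2/(10r)^2)_+^3$. This $C^2$ function is convex on each component of $\{|x|\ge5r\}$, so $\mathcal Af(x)\ge0$ for $|x|\ge6r$. For $|x|\le6r$ we have $f(x)\ge1/4$ and $\mathcal Af(x)\ge-3V'/(10r)^2$. Thus $\mathcal Af\ge-(V'/r^2)f$, and $e^{sV'/r^2}f(\tilde Y_s)$ is a submartingale. By optional stopping, $\tilde Y$ stays in $(-10r,10r)$ up to time $t$ with $\mathbb Q$-probability at least $e^{-tV'/r^2}$. On that event the density of $\mathbb Q$ is at most $e^{10|\lambda|r+t\Theta}$. Since $10|\lambda|r+t\Theta+tV'/r^2\le10e_j$, we obtain \eqref{levyball}.

To pass to $X$, split the jumps at modulus $t^{3/2}$. The Bernoulli and Poisson laws of mean $t$ are within $t^2$ in total variation. So the larger jumps of $X$ and $Y$ in $[0,t]$ can be made to coincide outside an event of probability at most $t^2N(t^{3/2})$. The compensated sum of the smaller jumps is a martingale for $Y$, and becomes one for $X$ after division by $1-s$. Doob's inequality and \eqref{NV} give, for large $j$,
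\[
p_j(M)\ge\exp(-10e_j)-t^2N(t^{3/2})-3tV(t^{3/2})/r^2\ge\exp(-10e_j)-2^{-j/3}.
\]
By monotonicity of $I$ and $V$,
\[
e_j\le\frac2M\Bigl(\int_{r/2}^rI+\int_r^{2r}\frac{V(x)}{x^2}\,dx\Bigr),
\qquad\text{so}\qquad
\sum_{j=m}^ne_j\le\frac2M\Psi_{0,M}(M2^{-n-1})
\]
for large $m$. The hypothesis now implies $\exp(-10e_j)\ge2^{-j/12}$ for large $j$. Hence $p_j(M)\ge(1-2^{-j/4})\exp(-10e_j)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{construct}
Let $(M_j)_{j\ge m}$ be positive and non-increasing, with $p_j:=p_j(M_j)>0$. Put
\[
Q(x)=\prod_{j\ge m:\ 2^{-j}\ge x/4}p_j^{-8}.
\]
Suppose that $E$ carries an atomless probability measure of finite $Q$-energy. Then, with positive probability, at uncountably many $t\in E$ all four Dini derivatives lie within $56\lim_jM_j$ of $v$.
\end{lemma}

\begin{proof}
We may take $E$ compact. By \eqref{integrable}, $\prod_{j=m}^np_j^4\ge c2^{-n/2}$. We are free to increase $m$, and this does not affect $c$.

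Call an interval of length $2^{-j}$, $j\ge m$, \emph{good} if on it $X$ stays within $14M_j2^{-j}$ of its value at the left endpoint. This has probability $p_j$. Consider finitely many non-overlapping intervals of this form, at most four of each length. We claim that, for large $m$, the probability that all are good is within a factor $2$ of the product of their probabilities.

Add the intervals one at a time, in order of decreasing length. Suppose that the next one has length $2^{-j}$, and let $P$ be the probability that the previous ones are good. By induction, $Pp_j\ge(c/2)2^{-j/2}$. By Lemma \ref{maxcor}, the new probability differs from $Pp_j$ by at most $2^{1-j/2}(Pp_j)^{1/2}$, a relative error of at most $C2^{-j/4}$. For large $m$ these errors have a small sum, which closes the induction.

Let $E_n$ be the set of $t\in E$ such that $[t+2^{-j},t+2^{1-j}]$ and $[t-2^{1-j},t-2^{-j}]$ are good for $m\le j\le n$. Put $z_n=\prod_{j=m}^np_j^2$. The claim gives $\PP(t\in E_n)\ge z_n/2$. For two points at distance $x$, the intervals with $2^{-j}<x/4$ do not overlap. So both points belong to $E_n$ with probability at most $2z_n^2Q(x)$. Thus Lemma \ref{second} applies, with $\varphi$ chosen as in \eqref{phi}.

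Among the resulting limit points $t$, discard the countably many for which $t$ or some $t\pm2^{-j}$ is a jump time. For the others, the oscillation of $X$ on each of the two intervals of length $2^{-j}$ is at most $28M_j2^{-j}$, for every $j\ge m$. Summing gives $|X_{t+s}-X_t|\le56M_j|s|$ whenever $2^{-j}\le|s|\le2^{1-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By time reversal, the assertions about left derivatives follow from those about right derivatives.

\emph{Necessity in} (a). Suppose that, with positive probability, both right Dini derivatives are finite at some $t\in E$. For some $M$ and $\eta$, on an event of positive probability, we can measurably select $t\in E$ satisfying the inequality of Lemma \ref{upper} with $v=0$. Let $\mu$ be the law of $t$ given this event, and let $K=\exp(c_0\Psi_{v,6M}/(2M))$. The lemma gives $\mu(J)\le CK(|J|)^{-2}$ for all intervals $J$. Hence $\mu\{s:K(|s-t|)>y\}\le Cy^{-2}$ for all $t$ and $y\ge1$, so $\En_K(\mu)<\infty$. Therefore
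\begin{equation}\label{finiteH}
\En_{H_{v,M'}}(\mu)<\infty\qquad\text{whenever }M'\ge\max(6,2/c_0)\,M .
\end{equation}

\emph{The value of the derivative.} If, for parameters $v',M',\eta$, the event $B((0,1))$ of Lemma \ref{upper} has positive probability, then covering by $n$ intervals of length $1/n$ shows that $\Lambda(v',6M')\le M'/c_0$. Discard the union of the null events $B((0,1))$ with rational parameters.

Suppose that a remaining path has a finite right derivative $v$ somewhere, and let $M>0$. For rationals $v',M'$ with $|v-v'|<M'\le M/7$, we get $\Lambda(v,M)\le\Lambda(v',6M')\le M'/c_0$. So $\Lambda(v,M)=0$ for every $M>0$. At most one $v$ has this property, since \eqref{Ilow} gives
\[
\Psi_{v,M}(t)+\Psi_{v',M}(t)\ge(|v-v'|-2M)\log(1/t).
\]
The energy condition in (b) implies the same property. Indeed, by \eqref{integrable}, it gives $\Lambda(v,M)\le\Lambda(v,M')\le M'$ for all $M'\le M$. This proves the last assertion of (b).

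\emph{Necessity in} (b). Select a point of $E$ with finite right derivative, on the event that one exists. The derivative is the constant $v$ just found. By Egorov's theorem, the difference quotients at this point converge uniformly on a smaller event of positive probability. The law $\mu$ of the point given that event satisfies \eqref{finiteH} for every $M>0$, as required.

\emph{Sufficiency in} (a). Let $\mu$ be a probability measure on $E$ of finite $H_{0,M_0}$-energy. It has no atoms, and $\Lambda(0,M_0)\le M_0$ by \eqref{integrable}. Take $v=0$ and $M\ge\max(300M_0,8)$. By Lemma \ref{lower}, the kernel $Q$ built from the constant sequence $M$ satisfies
\begin{equation}\label{Qbound}
Q(x)\le C\exp\Bigl(\frac{160}M\Psi_{v,M}(Mx/8)\Bigr).
\end{equation}
This is at most $CH_{0,M_0}(x)$, so Lemma \ref{construct} provides Lipschitz points in $E$.

\emph{Sufficiency in} (b). Let $\mu$ be the given measure. For each $l\ge1$, Lemma \ref{lower} applies with $M=1/l$. It gives an index $m_l$ and a kernel $Q_l$ satisfying \eqref{Qbound}, so that $Q_l(x)\le CH_{v,M/160}(Mx/8)$. For any kernel $K$ and $\varepsilon\le1$ we have $\int_0^xK(\varepsilon y)\,dy\le\varepsilon^{-1}\int_0^xK$. Lemma \ref{energy} therefore gives $\En_{Q_l}(\mu)<\infty$.

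We choose $m_1=n_1<n_2<\cdots$ with $n_l\ge m_l$, set $M_j=1/l$ for $n_l\le j<n_{l+1}$, and let $Q$ be the resulting kernel. Since $p_j(M)$ increases with $M$, we have $Q(x)\le C_lQ_l(x)$ for $x>2^{2-n_{l+1}}$. Here $C_l$ accounts for the indices $j<m_l$, so it depends only on $n_1,\dots,n_{l-1}$. For $l\ge2$, take $n_l$ so large that
\[
C_l\iint_{|s-t|\le2^{2-n_l}}Q_l(|s-t|)\,\mu(ds)\mu(dt)\le2^{-l}.
\]
Then $\En_Q(\mu)<\infty$ and $M_j\to0$. Lemma \ref{construct} provides points of $E$ at which the derivative exists and equals $v$.
\end{proof}

\section{Further applications}\label{S5}

\subsection{The whole interval}

\begin{proof}[Proof of Corollary \ref{C}]
By \eqref{integrable}, if some probability measure has finite $K$-energy, then $K$ is integrable and Lebesgue measure has finite $K$-energy. The kernel $H_{v,M}$ is integrable if $\Lambda(v,M)<M$, and is not if $\Lambda(v,M)>M$. As $\Lambda$ is non-increasing in $M$, the stated conditions are those of Theorems \ref{T2} and \ref{T3} for $E=(0,1)$.

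It remains to pass from positive probability to probability one. Let $S_n$ be the number of intervals $((j-1)/n,j/n)$ which contain a point of the given kind. When the condition holds, our proofs produce uncountably many such points with positive probability, so $\EE S_n\to\infty$. Lemma \ref{maxcor} gives $\operatorname{Var}S_n\le2\EE S_n$. Hence $\PP(S_n=0)\le2/\EE S_n\to0$.
\end{proof}

\subsection{Sets on which the derivatives are infinite}

If $E$ is covered by $2^n$ intervals of length $\varepsilon_n$, every probability measure on $E$ has $K$-energy at least $2^{-n}K(\varepsilon_n)$. The countably many kernels of Theorem \ref{T1} are infinite at $0$. So for every $X$, \eqref{dini} holds simultaneously on any sufficiently thin Cantor set.

Suppose that $\PP(X_s<-Ms)\to\gamma\in(0,1)$ as $s\downarrow0$, for every real $M$. Then $g_M$ is regularly varying with index $-\gamma$, so $\int_0^tg_M\asymp t\,g_M(t)$. By \eqref{kg} and Lemma \ref{energy}, $k_M$ may be replaced by $g_M$. By Frostman's theorem, \eqref{dini} holds almost surely throughout $E$ if $\dim E<\min(\gamma,1-\gamma)$, and fails somewhere on $E$ with positive probability if $\dim E>\min(\gamma,1-\gamma)$. When $\sigma>0$, we have $\gamma=1/2$. When $\sigma=0$ and $\beta_i=i^{-1/p}$ with $1<p<2$, the variable $s^{-1/p}X_s$ converges in law to a centred spectrally positive stable variable, so $\gamma=1/p$.

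\subsection{Three processes close to finite variation}

Let $\sigma=0$. By convexity of $\kappa_r$, we have $I_{v,M}(r)=N(r)$ whenever $|d(r)-v|\le M$.
\begin{itemize}
\item If $\beta_i=(-1)^i/i$, then $\Psi_{0,M}(t)\sim2\log(1/t)$ for large $M$, and $\Lambda(v,M)\ge2$ for all $v,M$. So $X$ is nowhere differentiable, and $E$ contains a Lipschitz point with positive probability exactly when $\dim E>0$.
\item If $\beta_i=(-1)^i/(i\log(i+1))$, then $d(r)$ has a limit $v$, and $\Psi_{v,M}(t)\sim2\log\log(1/t)$ for all $M$. So $X$ almost surely has points of differentiability.
\item If $\beta_i=1/(i\log(i+1))$, then $d(r)\to-\infty$, and \eqref{Ilow} shows that $X$ has no Lipschitz points. The same argument applies whenever all the $\beta_i$ have the same sign.
\end{itemize}

\subsection{Points of increase without positive jumps}

Let $\sigma=0$ and $\beta_i<0$ for all $i$. Then $X$ has points of increase if and only if
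\[
\sum_i\beta_i^2\log(1/|\beta_i|)<\infty,
\]
which is the EI counterpart of the test in \cite{Ber91}. To see this, let $Y$ be the L\'evy process from the proof of Lemma \ref{lower}. Zaitsev's inequality \cite[Thm.~1]{GZ} states that a sum of independent variables, each non-zero with probability at most $s$, is within $Cs$ in Kolmogorov distance of its accompanying compound Poisson law, with $C$ universal. Applying it to partial sums and passing to the limit gives $|\PP(X_s<0)-\PP(Y_s<0)|\le Cs$.

Let $\psi$ be the Laplace exponent of $Y$ and $\Phi$ its right inverse. By \cite[Chs.~VI--VII]{BerB}, $\Phi(x)$ is a constant multiple of $\exp\int_0^\infty(e^{-s}-e^{-xs})\PP(Y_s\ge0)\,ds/s$. Hence $g_0(t)\asymp1/(t\,\Phi(1/t))$. Corollary \ref{C}(a) becomes $\int^\infty\psi'(\lambda)\lambda^{-2}\,d\lambda<\infty$. Since $\psi'(\lambda)=\alpha+\sum|\beta_i|(1-e^{-\lambda|\beta_i|})$, this is the stated condition.

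\end{document}
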